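# A decidability dichotomy for higher-order concurrency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitary Idealized Concurrent Algol (FICA) combines higher-order procedures with shared variables, loops and semaphores. Equivalence with a divergent term is undecidable for FICA. It is known to be decidable for two incomparable fragments. One forbids loops and keeps each use of a variable or semaphore close to its declaration. The other keeps semaphores out of the arguments of unknown functions.

We describe terms by *architectures*: finite trees that record where loops and calls to unknown functions may occur, and which declarations each part of a term may use. We determine, for every architecture, whether the problem is decidable, by a criterion that can be checked in linear time. The decidable cases strictly contain both earlier fragments and allow loops, semaphores and distant variables to be combined. All other cases can simulate two-counter machines. As a consequence, we also extend the decidability theorem for local leafy automata, with an Ackermannian upper bound.

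## 1 Introduction

Game semantics describes a program by the dialogues it can hold with its environment. In a fully abstract model, a question about all contexts becomes a question about a set of plays, which one can hope to settle with automata. For sequential Algol-like languages, this line of work began with [6].

We study Finitary Idealized Concurrent Algol (FICA), whose game model is due to Ghica and Murawski [7]. The basic verification question is *emptiness*: is a given term equivalent to one that always diverges? The difficulty is that an unknown function may run any number of copies of its argument in parallel, and returns only after they have all finished.

Dixon, Lazić, Murawski and Walukiewicz [2] proved emptiness decidable for local leafy automata, and hence for a fragment called LFICA. This fragment has no loops, and at most one call to an unknown function may separate a use of a variable or semaphore from its declaration. The same authors later obtained a second decidable fragment [3], which allows loops but restricts semaphores. To our knowledge, these are the strongest decidability results for FICA with unrestricted contexts.

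Restrictions of this kind apply uniformly to a whole term. We let them vary from one part of the term to another, and call the resulting description an *architecture*. Our main result, Theorem 2, classifies all architectures: emptiness is decidable exactly for those that satisfy two simple conditions, which we call *tame*. Terms with tame architectures form a proper superset of the union of the two earlier fragments.

The classification rests on three observations.

- A call whose argument can use an outer semaphore acts as a counter, and its return acts as a zero test.
- Repeating such a call in a loop gives repeated zero tests. These can be nested, provided that two such loops cannot communicate while running in parallel.
- A call whose argument uses no outer semaphore has a very simple behaviour, however complex the argument is. Up to stuttering, it goes through boundedly many phases, and in each phase it acts on different variables independently (Lemma 5).

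The third observation allows the first two to be applied afresh inside every call of the last kind.

**Related work.** Undecidability for second-order FICA was shown by Ghica, Murawski and Ong [8], who regained decidability by bounding the number of threads, also in contexts. Our lower bounds adapt the use of terminating threads as zero tests, found in [8] and [2], to an arbitrary non-tame architecture. Our treatment of bounded interaction generalises the summaries of [2]. A further automata model for FICA appears in [4].

Threads that only read and write can be duplicated without harm. This idea is central to work on parameterised shared-memory systems [10, 5, 12, 16], and it underlies [3]. Muscholl, Seidl and Walukiewicz [16] also use minimal words, computed by emptiness tests, to summarise spawned processes. Their model has neither locks nor joins. The method of computing minimal words goes back to van Leeuwen [13].

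Our algorithm relies on reachability for vector addition systems with nested zero tests [17, 9]. Zetzsche's study of valence automata [19] draws a related boundary between nested and independent zero tests.

**Structure of the paper.** Sections 2 and 3 recall FICA and extract a trace semantics from its game model. Section 4 introduces architectures and states the main results. Section 5 prepares the language-theoretic tools. Sections 6 and 7 prove decidability and undecidability respectively. Section 8 returns to the earlier fragments and to leafy automata.

## 2 Finitary Idealized Concurrent Algol (FICA)

We use the typing rules and operational semantics of [2]. The language is call-by-name, with base types **com**, **exp**, **var** and **sem**. Data range over $\{0,\dots,\mathit{max}\}$, for a fixed $\mathit{max}\ge1$. Semaphores are binary: **grab** blocks on a taken semaphore and **release** blocks on a free one.

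Every term can be effectively converted to an equivalent $\beta$-normal form that is $\eta$-long at function types. We assume that terms are given in this form, with distinct bound identifiers. Normal forms $N$ and *ground* normal forms $B$ are generated by

$$
\begin{aligned}
N ::={}& \lambda\vec y.\,B\\
B ::={}& \mathbf{skip}\mid\mathbf{div}\mid i\mid x\mid \mathbf{op}(B)\mid B;B\mid B\,\|\,B\mid \mathbf{if}\ B\ \mathbf{then}\ B\ \mathbf{else}\ B\\
&\mid \mathbf{while}\ B\ \mathbf{do}\ B\mid B:=B\mid\ !B\mid\mathbf{grab}(B)\mid\mathbf{release}(B)\\
&\mid \mathbf{newvar}\ x:=i\ \mathbf{in}\ B\mid \mathbf{newsem}\ x:=i\ \mathbf{in}\ B\mid f\,N_h\cdots N_1\qquad(h\ge1).
\end{aligned}
$$

A term of the last form is a *call*. Identifiers bound by **newvar** or **newsem** are *cells*, more specifically *variables* or *semaphores*. All other identifiers are *external*. We write $\mathbf{new}\ x_1,\dots,x_n\ \mathbf{in}\ B$ for a sequence of declarations, with initial value $0$ unless stated otherwise.

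The *emptiness problem* asks whether a given term $\Gamma\vdash M:\theta$ is contextually may-equivalent to $\mathbf{div}_\theta$. We will compare our results with two classes of normal forms.

- In LFICA [2] there is no **while**, and at most one call lies between any occurrence of a cell and its declaration.
- We write rsFICA for the class in which no argument of a call has a free occurrence of a declared semaphore. This is the restriction on semaphores behind the fragment of [3].

## 3 Game semantics

The model of [7] interprets a term as a set of plays, which are sequences of questions and answers. A non-empty play is *complete* if all its questions have been answered. Full abstraction gives the following.

**Theorem 1 ([7]).** *A term is equivalent to $\mathbf{div}_\theta$ if and only if its interpretation contains no complete play.*

To decide emptiness, it suffices to follow the moves that concern cells. An *outcome* of a base type is a question of that type together with an answer to it.

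- The type **com** has one outcome, which we omit from the notation.
- The outcomes of **exp** are the values $i$.
- The outcomes of **var** are $\mathsf{rd}(i)$ and $\mathsf{wr}(i)$.
- The outcomes of **sem** are $\mathsf{grb}$ and $\mathsf{rls}$.

A cell $x$ has an alphabet $\Sigma_x$ with one letter $o_x$ for each outcome $o$ of its type, for example $\mathsf{rd}_x(1)$. We put $\Sigma_X=\bigcup_{x\in X}\Sigma_x$.

For a variable $x$, a word is *consistent with $x:=i$* if each read of $x$ returns the value last written to it, or $i$ if there was no write. For a semaphore, consistency means that its letters alternate, starting with $\mathsf{grb}_x$ if $i=0$ and with $\mathsf{rls}_x$ otherwise. The operation $\mathrm{hide}_{x:=i}$ keeps the consistent words of a language and erases $\Sigma_x$ from them.

We write $\amalg$ for shuffle, and $L^\circledast$ for the set of shuffles of finitely many, possibly zero, words of $L$. The *trace languages* $T_o(B)$ are defined as follows, with $T_\cup(B)=\bigcup_oT_o(B)$.

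| Term | $T_o$ of the term |
|---|---|
| $\mathbf{skip}$, or an external identifier | $\{\epsilon\}$ |
| $\mathbf{div}$ | $\emptyset$ |
| $i$ | $\{\epsilon\}$ if $o=i$, otherwise $\emptyset$ |
| a cell $x$ | $\{o_x\}$ |
| $\mathbf{op}(B)$ | $\bigcup_{\mathbf{op}(i)=o}T_i(B)$ |
| $B;B'$ | $T(B)\,T_o(B')$ |
| $B\parallel B'$ | $T(B)\amalg T(B')$ |
| $\mathbf{if}\ B\ \mathbf{then}\ B'\ \mathbf{else}\ B''$ | $\bigcup_{i>0}T_i(B)\,T_o(B')\ \cup\ T_0(B)\,T_o(B'')$ |
| $\mathbf{while}\ B\ \mathbf{do}\ B'$ | $\big(\bigcup_{i>0}T_i(B)\,T(B')\big)^*\,T_0(B)$ |
| $B:=B'$ | $\bigcup_iT_i(B')\,T_{\mathsf{wr}(i)}(B)$ |
| $!B$, $\ \mathbf{grab}(B)$, $\ \mathbf{release}(B)$ | $T_{\mathsf{rd}(o)}(B)$, $\ T_{\mathsf{grb}}(B)$, $\ T_{\mathsf{rls}}(B)$ |
| $\mathbf{newvar}/\mathbf{newsem}\ x:=i\ \mathbf{in}\ B$ | $\mathrm{hide}_{x:=i}(T_o(B))$ |
| $f\,(\lambda\vec y_h.B_h)\cdots(\lambda\vec y_1.B_1)$ | $T_\cup(B_1)^\circledast\amalg\dots\amalg T_\cup(B_h)^\circledast$ |

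**Lemma 1.** *A normal form $\lambda\vec y.B$ has a complete play if and only if $T_\cup(B)\ne\emptyset$.*

*Proof.* The first and last moves of a complete play of a ground subterm form its outcome. Call the remaining moves its *body*. We use the following facts about the model of [7]. They are spelled out in [2, Sections 6 and 8, Appendix D].

1. The body for a ground identifier is a copy of the question followed by a copy of the answer. For the other constructs, except calls and declarations, the sets of bodies obey the equations in the table.
2. A body for a call consists of a question to $f$, an interleaving of any finite number of relabelled complete plays of the arguments, and an answer from $f$. Abstraction only relabels moves.
3. For a declaration of $x$, one keeps the plays in which every question to $x$ is answered immediately and consistently, and erases the moves of $x$.
4. Strategies are saturated. In particular, an environment move may be swapped with the preceding move whenever the result is a play.

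For a complete play $s$, let $\mathrm{tr}(s)$ list the questions addressed to cells in the order in which they are asked, each paired with its answer. We show by induction that $T_o(B)$ is the set of words $\mathrm{tr}(s)$, where $s$ is a complete play of $B$ with outcome $o$.

The map $\mathrm{tr}$ ignores external moves and commutes with concatenation and shuffle. So facts 1 and 2 settle every case except declarations. There, fact 3 shows that every complete play yields a word of $\mathrm{hide}_{x:=i}(T_o(B))$. Conversely, let $s$ be a complete play of $B$ with $\mathrm{tr}(s)$ consistent with $x:=i$. Questions to $x$ justify no further questions. Hence fact 4 lets us move every answer from $x$ to the position just after its question. This leaves $\mathrm{tr}(s)$ unchanged, and fact 3 applies. ∎

## 4 Architectures

**Definition 1.** An *architecture* is a finite rooted tree in which every node is either *looping* or *loop-free*. Each non-root node $u$ also has

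- a *mode*, which is *inline*, *plain* or *locking*;
- a *range* $r(u)$ with $1\le r(u)\le r(p)+1$, where $p$ is the parent of $u$.

The root has range $0$.

An inline node stands for a subterm used directly by its parent. The other two modes stand for arguments of calls. Of these, only locking nodes may use semaphores declared further out. The range says how far up a node can see.

A *glue* is a ground normal form that contains no calls but may contain holes of base type, each occurring once.

**Definition 2.** An *instance* of a node $u$ is a term $G[H_1,\dots,H_n]$, where $G$ is a glue and each $H_i$ is either

- an instance of an inline child of $u$, or
- a call $f\,(\lambda\vec y_h.B_h)\cdots(\lambda\vec y_1.B_1)$ in which each $B_j$ is an instance of a plain or locking child of $u$.

The cells declared in $G$ are *owned* by $u$. We require the following.

- **(I1)** No child of $u$ is used twice.
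- **(I2)** If $u$ is loop-free, then $G$ contains no **while**. If $u$ is looping, then no parallel composition in $G$ has holes on both sides.
- **(I3)** Every cell free in the instance is owned by one of the $r(u)$ nearest proper ancestors of $u$. If $u$ is plain, none of these cells is a semaphore.

A normal form $\lambda\vec y.B$ *fits* the architecture if $B$ is an instance of the root.

An architecture places no bound on the size of glues, the number of cells or the order of types. Every normal form fits some architecture, for example one read off from its syntax tree.

We now attach to each node $u$ a *reach* $d(u)$ and a *rank* $\ell(u)\in\{0,1,2\}$. Informally, the reach says how many ancestors $u$ can exchange unboundedly much information with. The rank says whether this exchange is governed by finite control, by counters, or by counters with zero tests.

The definition proceeds from the leaves up. A non-root node $v$ *exports* to its parent the pair

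$$
(\hat d(v),\hat\ell(v))=\begin{cases}(d(v),\ell(v))&\text{if $v$ is inline,}\\(0,0)&\text{if $v$ is plain,}\\(r(v),1)&\text{if $v$ is locking.}\end{cases}
$$

Let $D$ and $E$ be the largest reach and the largest rank exported by the children of $u$, both $0$ if $u$ is a leaf. Then

$$
(d(u),\ell(u))=\begin{cases}(D-1,\,E)&\text{if $u$ is loop-free and }D\ge2,\\(r(u),\,0)&\text{if $u$ is looping, not the root, and }E=0,\\(r(u),\,2)&\text{if $u$ is looping, not the root, and }E\ge1,\\(0,0)&\text{otherwise.}\end{cases}
$$

By induction, reaches never exceed ranges, and a positive rank always comes with a positive reach.

**Definition 3.** An architecture is *tame* if

- **(T1)** no loop-free node has two children that export rank 2, and
- **(T2)** every locking node $u$ has $\ell(u)=0$.

One pass over the tree decides tameness.

**Theorem 2.** *The emptiness problem for terms that fit an architecture $\mathbb A$ is decidable if and only if $\mathbb A$ is tame. More precisely:*

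1. *A single algorithm decides emptiness, given a tame architecture and a term that fits it.*
2. *For each architecture that is not tame, emptiness is undecidable, already for fitting terms of the form $f:\mathbf{com}\to\mathbf{com},\ c:\mathbf{exp}\vdash M:\mathbf{com}$.*

**Example 1.** Let $W$ be $\mathbf{grab}(s);\,x:=\mathbf{op}(!x);\,\mathbf{release}(s)$.

1. Consider $\mathbf{new}\ s,x\ \mathbf{in}\ \big((\mathbf{while}\ c\ \mathbf{do}\ f\,W)\parallel f\,W\big)$. Take a loop-free root with two children of range 1. The first is inline and looping, and has a locking child of range 2. The second is locking. They export $(1,2)$ and $(1,1)$, and the architecture is tame.
2. Consider $\mathbf{new}\ x\ \mathbf{in}\ f\,(\mathbf{new}\ s\ \mathbf{in}\ \mathbf{while}\ c\ \mathbf{do}\ f\,W)$. The root has a plain looping child of range 1, which has a locking child of range 2. This is tame, although $x$ crosses two calls and is used in a critical section inside a loop.
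3. Putting a loop around the second call in item 1 gives an architecture that violates (T1). The architecture read off from $\mathbf{new}\ s,x\ \mathbf{in}\ f\,(f\,W)$ violates (T2).

The terms in items 1 and 2 belong to neither LFICA nor rsFICA.

We also obtain complexity bounds. "Ackermann" refers to the class $\mathbf F_\omega$ of [18].

**Theorem 3.** *Let $\mathbb A$ be tame.*

1. *If $\mathbb A$ has no locking node, emptiness for terms that fit $\mathbb A$ is elementary.*
2. *If $\mathbb A$ has a locking node, it is Ackermann-hard.*
3. *If no locking node lies below a plain node, it is in $\mathbf F_\omega$, even when $\mathbb A$ is part of the input.*

The proof reuses the constructions for Theorem 2 and is given in Appendix A.

## 5 Counter automata and split languages

A *counter automaton* is a finite automaton with $\epsilon$-moves and counters $c_1,\dots,c_n$ ranging over $\mathbb N$. A transition may increment a counter, decrement a positive counter, or perform a *nested zero test* $c_1=\dots=c_j=0$ for some $j$. Counters start at zero, and acceptance requires a final state with all counters at zero.

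Let $\mathcal C_2$ be the class of languages of these automata. Let $\mathcal C_1$ be the subclass accepted without zero tests, and $\mathcal C_0$ the class of regular languages. Non-emptiness for $\mathcal C_1$ and $\mathcal C_2$ is the reachability problem for vector addition systems with states, respectively without and with nested zero tests.

**Theorem 4.** *Emptiness for $\mathcal C_2$ is decidable [17] and is in $\mathbf F_\omega$ [9]. It is Ackermann-hard already for $\mathcal C_1$ [1, 14].*

The following properties are standard. All inclusions and closure properties in this section are effective.

**Lemma 2.**

1. *Each $\mathcal C_\ell$ is closed under union, concatenation and rational transductions.*
2. *$\mathcal C_0$ and $\mathcal C_2$ are closed under Kleene star.*
3. *If $L\in\mathcal C_\ell$ and $L'\in\mathcal C_{\ell'}$, with $\ell$ and $\ell'$ not both 2, then $L\amalg L'\in\mathcal C_{\max(\ell,\ell')}$.*
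4. *If $L\in\mathcal C_0$, then $L^\circledast\in\mathcal C_1$.*

These classes alone are too coarse for an induction. We need to record that the counters of a subterm interact with distant cells only boundedly often.

Fix a finite set $Y$ of cells, a subset $X\subseteq Y$, and a marker $\#$. Take a language $K_0$ over $\Sigma_X\cup\{\#\}$ and, for each $x\in Y\setminus X$, a language $K_x$ over $\Sigma_x\cup\{\#\}$. Assume that all their words contain the same number of markers. The *product* of these *factors* is obtained by taking all words over $\Sigma_Y\cup\{\#\}$ whose projections onto the respective alphabets lie in the respective factors, and erasing the markers. Thus the factors synchronise only on the markers.

**Definition 4.** The class $\mathcal S(X,\ell)$ of *split languages* consists of the finite unions of products in which $K_0\in\mathcal C_\ell$ and every $K_x$ is regular.

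A *monomial* is a language $\Gamma_0^*\,b_1\,\Gamma_1^*\cdots b_k\,\Gamma_k^*$, where the $b_j$ are letters and the $\Gamma_j$ are sets of letters. In particular, every singleton language is a monomial.

**Lemma 3.**

1. *Every language in $\mathcal C_\ell$ over $\Sigma_X$ is in $\mathcal S(X,\ell)$, and $\mathcal S(X,\ell)\subseteq\mathcal C_\ell$.*
2. *If $X\subseteq X'$ and $\ell\le\ell'$, then $\mathcal S(X,\ell)\subseteq\mathcal S(X',\ell')$. If $L\in\mathcal S(X,\ell)$ uses no letter of $x$, then $L\in\mathcal S(X\setminus\{x\},\ell)$.*
3. *Monomials are in $\mathcal S(\emptyset,0)$, and $\mathcal S(\emptyset,\ell)=\mathcal S(\emptyset,0)$.*
4. *$\mathcal S(X,\ell)$ is closed under union, concatenation, and $\mathrm{hide}_{x:=i}$ for $x\in X$.*
5. *If $L\in\mathcal S(X,\ell)$ and $L'\in\mathcal S(X,\ell')$, with $\ell$ and $\ell'$ not both 2, then $L\amalg L'\in\mathcal S(X,\max(\ell,\ell'))$.*

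Lemmas 2 and 3 are proved in Appendix B.

## 6 From FICA to counter automata

Write $u\sqsubseteq w$ if $w$ arises from $u$ by replacing each occurrence of a *variable* letter with one or more consecutive copies of it. Semaphore letters are never repeated. The relation $\sqsubseteq$ is reflexive and transitive. Put

$$L^\flat=\{u\mid u\sqsubseteq w\text{ for some }w\in L\},$$

and write $L\approx L'$ if $L^\flat=L'^\flat$. Then $L\approx L^\flat$. Equivalent languages use the same letters, and one is empty exactly when the other is.

**Lemma 4.** *The relation $\approx$ is a congruence for union, concatenation, star, shuffle, iterated shuffle and hiding.*

*Proof.* Let $\Phi$ be one of these operations. We claim that $\Phi(L_1^\flat,L_2^\flat,\dots)\subseteq\Phi(L_1,L_2,\dots)^\flat$. Given a word on the left, take the words it was assembled from, and perform in place the repetitions that bring them into $L_1,L_2,\dots$. This gives the claim. For hiding, note that immediately repeating a read or a write preserves consistency. Since $\Phi$ is monotone and $L\subseteq L^\flat=L^{\flat\flat}$, we get $\Phi(L_1^\flat,\dots)^\flat=\Phi(L_1,\dots)^\flat$. ∎

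The next lemma handles plain nodes. We write $\preceq$ for the scattered subword order.

**Lemma 5.** *Let $L\in\mathcal C_2$ use only variable letters. Then $(L^\circledast)^\flat$ is a finite union of monomials, which can be computed.*

*Proof.* A *witness* is a triple $(p,a,s)$, where $a$ is a letter and $p\,a\,s\in L^\flat$. It *covers* position $i$ of a word $u=a_1\cdots a_n$ if

$$a=a_i,\qquad p\preceq a_1\cdots a_{i-1},\qquad s\preceq a_{i+1}\cdots a_n.$$

*Step 1: $u\in(L^\circledast)^\flat$ if and only if every position of $u$ is covered by a witness.*

Suppose $a_1^{e_1}\cdots a_n^{e_n}$, with all $e_j\ge1$, is a shuffle of words of $L$. For a given $i$, one of these words contributes to the $i$th block. It has the form $a_1^{g_1}\cdots a_n^{g_n}$ with $g_i\ge1$. Keeping one copy of each $a_j$ with $g_j\ge1$ yields a witness that covers $i$.

Conversely, a witness covering $i$ yields a word $w_i=a_1^{g_{i1}}\cdots a_n^{g_{in}}\in L$ with $g_{ii}\ge1$. Interleave $w_1,\dots,w_n$ block by block. The result is a word $a_1^{e_1}\cdots a_n^{e_n}\in L^\circledast$ with every $e_j\ge1$.

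*Step 2: a computable finite set $F$ of witnesses suffices.*

Say that $(p,a,s)$ *dominates* $(p',a,s')$ if $p'\preceq p$ and $s'\preceq s$. The dominated triple covers every position that the dominating one does.

Encode a triple as the word $p\,\underline a\,s$. The set of witnesses is the image of $L$ under a rational transduction, so it is in $\mathcal C_2$. For finite $F$, the triples that dominate no member of $F$ form a regular language. By Theorem 4 we can therefore test whether some witness dominates no member of $F$. If so, we find one by enumeration and add it to $F$.

Starting from $F=\emptyset$, this process stops by Higman's lemma [11]. At that point every witness dominates a member of $F$. Call a word *good* if each of its positions is covered by a member of $F$. By Step 1, $(L^\circledast)^\flat$ is the set of good words.

*Step 3: the good words form a finite union of monomials.*

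Let $m$ be the sum of $|p|+|s|$ over all $(p,a,s)\in F$. For each good word $b=b_1\cdots b_k$ with $k\le m$, form the monomial $\Gamma_0^*b_1\Gamma_1^*\cdots b_k\Gamma_k^*$, where

$$\Gamma_j=\{a\mid\text{some }(p,a,s)\in F\text{ has }p\preceq b_1\cdots b_j\text{ and }s\preceq b_{j+1}\cdots b_k\}.$$

Every word of this monomial is good. The positions of the $b_j$ are covered because $b$ is good, and the others by the definition of $\Gamma_j$.

Conversely, let $u$ be good. For each $(p,a,s)\in F$, mark in $u$ the leftmost embedding of $p$ and the rightmost embedding of $s$, where they exist. Let $b$ be the marked subword, so that $|b|\le m$. If $(p,a,s)\in F$ covers position $i$, then the marked copy of $p$ lies before $i$ and the marked copy of $s$ lies after $i$. Applied to marked positions, this shows that $b$ is good. Applied to unmarked positions, it shows that $u$ belongs to the monomial of $b$. ∎

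Now fix a tame architecture and a term that fits it. A decomposition as in Definition 2 can be found by exhaustive search. Let $Y$ be the set of all cells of the term. Let $X_j(u)$ be the set of cells owned by the $j$ nearest proper ancestors of $u$.

**Proposition 1.** *Let $B$ be the instance of a node $u$ in this decomposition. For each outcome $o$, one can compute a language in $\mathcal S(X_{d(u)}(u),\ell(u))$ that is $\approx$-equivalent to $T_o(B)$.*

*Proof.* We use induction on the height of $u$. By Lemma 4, we may replace languages with equivalent ones throughout. Let $B=G[H_1,\dots,H_n]$.

*The holes.* Let $v$ be a child of $u$ with instance $B_v$. Its *contribution* is $T_o(B_v)$ if $v$ is inline, and $T_\cup(B_v)^\circledast$ otherwise. We claim that the contribution is equivalent to a computable language in $\mathcal S(X_{\hat d(v)}(v),\hat\ell(v))$.

- If $v$ is inline, this is the induction hypothesis.
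- If $v$ is plain, then $T_\cup(B_v)$ is equivalent to a language in $\mathcal C_2$, by the induction hypothesis and Lemma 3(1). By (I3), that language uses only variable letters. Lemmas 5 and 3(3) place the contribution in $\mathcal S(\emptyset,0)$, up to equivalence.
- If $v$ is locking, then $\ell(v)=0$ by (T2). So $T_\cup(B_v)$ is equivalent to a regular language, which uses only letters of $X_{r(v)}(v)$ by (I3). Lemmas 2(4) and 3(1) place its iterated shuffle in $\mathcal S(X_{r(v)}(v),1)$.

The language of a hole is either one contribution or a shuffle of contributions of rank at most 1.

*Case 1: $u$ is loop-free.* Let $X$ consist of $X_{d(u)}(u)$ and the cells owned by $u$. Each child $v$ satisfies $\hat d(v)\le d(u)+1$. So, by Lemma 3(2), its contribution lies in $\mathcal S(X,\hat\ell(v))$.

We show by structural induction that each subterm of $G$, with its holes filled, has languages in $\mathcal S(X,e)$. Here $e$ is the largest rank exported by a child used in that subterm, or $0$ if none is used. Constants and identifiers have empty or singleton languages, which are covered by Lemma 3(3). As $G$ has no **while**, the remaining clauses use only union, concatenation, shuffle, and hiding of cells owned by $u$. By (I1) and (T1), the two operands of a shuffle never both have rank 2. So Lemma 3(4, 5) applies.

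The resulting language for $B$ uses no cell owned by $u$. By Lemma 3(2), it lies in $\mathcal S(X_{d(u)}(u),E)$, where $E$ is the largest rank exported by a child. If $d(u)\ge1$, then $E=\ell(u)$. If $d(u)=0$, then $X_{d(u)}(u)=\emptyset$, and Lemma 3(3) lowers the rank to $0$.

*Case 2: $u$ is looping.* If all children export rank 0, all holes have regular languages, and hence so does $B$.

Otherwise the holes have languages in $\mathcal C_2$. Subterms of $G$ without holes have regular languages. So, by (I2), every shuffle in $G$ has a regular operand. Hiding is a rational transduction, so Lemma 2 shows that the languages of $B$ are in $\mathcal C_2$.

In both situations, only letters of $X_{r(u)}(u)$ occur, by (I3). If $u$ is not the root, Lemma 3(1) finishes the proof. If $u$ is the root, we also apply Lemma 3(3). ∎

*Proof of Theorem 2(1).* At the root, Proposition 1 gives a regular language equivalent to $T_\cup(B)$. By Lemma 1 and Theorem 1, it is empty exactly when the term is equivalent to $\mathbf{div}_\theta$. ∎

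## 7 From counter automata to FICA

We now show that the power allowed by a node's reach and rank can actually be used. In this section, architectures need not be tame. The only external identifiers are $f:\mathbf{com}\to\mathbf{com}$ and $c:\mathbf{exp}$.

Write $B\oplus B'$ for $\mathbf{if}\ c\ \mathbf{then}\ B\ \mathbf{else}\ B'$, whose language is $T(B)\cup T(B')$. An empty choice is **div**. Likewise, $\mathbf{while}\ c\ \mathbf{do}\ B$ has language $T(B)^*$. The commands $x:=i$ and $\mathbf{if}\ !x=i\ \mathbf{then\ skip\ else\ div}$ produce the single letters $\mathsf{wr}_x(i)$ and $\mathsf{rd}_x(i)$.

By Kleene's theorem, every regular language $R$ of variable letters is therefore the language of a call-free command $\lceil R\rceil$. If $R$ is finite, this command needs no **while**.

Let $\mathcal D_\ell\subseteq\mathcal C_\ell$ be defined by automata with at most one counter, so that $\mathcal D_0\subseteq\mathcal D_1\subseteq\mathcal D_2$. Let $O=\{\mathsf{inc},\mathsf{dec},\mathsf{zero}\}$. Let $Z_1$ be the set of sequences of increments and decrements that lead from zero to zero without going negative, and put $Z_2=(Z_1\,\mathsf{zero})^*$. Writing $\pi$ for projection, every $K\in\mathcal D_\ell$ over an alphabet $\Sigma$, with $\ell\in\{1,2\}$, has the form

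$$K=\{\pi_\Sigma(\alpha)\mid\alpha\in R,\ \pi_O(\alpha)\in Z_\ell\}\tag{1}$$

for a regular language $R$. For $\ell=2$, we append a final zero test to each run.

Counter operations can be passed between two processes by a handshake. Take a fresh variable $m_g$ for each $g\in O$. Define homomorphisms that fix all other letters and satisfy

$$\mathrm{ask}(g)=\mathsf{wr}_{m_g}(1)\,\mathsf{rd}_{m_g}(0),\qquad\mathrm{serve}(g)=\mathsf{rd}_{m_g}(1)\,\mathsf{wr}_{m_g}(0).$$

Let $\mathrm{hide}_m$ hide all the $m_g$, with initial value $0$.

**Lemma 6.** *For $\alpha\in(\Sigma\cup O)^*$ and $\beta\in O^*$, the language $\mathrm{hide}_m(\mathrm{ask}(\alpha)\amalg\mathrm{serve}(\beta))$ is $\{\pi_\Sigma(\alpha)\}$ if $\pi_O(\alpha)=\beta$, and is empty otherwise.*

*Proof.* Call the two words the client and the server. Suppose all $m_g$ are $0$ and neither word is in the middle of an operation. The server is blocked until the client writes $1$ to some $m_g$. The client is then blocked until $m_g$ is reset, and the server can proceed only if its next operation is $g$. After the server's two letters, the only possible step is the client's read of $0$. This restores the initial situation. So the interleaving is forced, and it exhausts both words exactly when their operations agree. ∎

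In particular, for $K$ as in (1),

$$\mathrm{hide}_m(\mathrm{ask}(R)\amalg\mathrm{serve}(Z_\ell))=K.\tag{2}$$

A *piece* of a node $u$ is a command that satisfies Definition 2, except that cells owned by $u$ may occur free in it. Declaring these cells turns a piece into an instance.

**Lemma 7.** *Let $V$ be a finite set of variables, each with an owner, and let $K$ be a language over $\Sigma_V$. In each case below, one can construct a command $P$ with $T(P)=K$ whose free cells lie in $V$.*

1. *Let $v$ be a child of $p$ with $\hat d(v)\ge1$. Suppose $K\in\mathcal D_{\hat\ell(v)}$, and the owners of $V$ are among the $\hat d(v)$ nearest proper ancestors of $v$. Then $P$ can be a piece of $p$ that uses only the child $v$ and has neither loops nor parallel composition in its glue. If $v$ is locking, this holds for every $K\in\mathcal C_1$.*
2. *Let $d(u)\ge1$. Suppose $K\in\mathcal D_{\ell(u)}$, and the owners of $V$ are among $u$ and its $d(u)$ nearest proper ancestors. Then $P$ can be a piece of $u$.*

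*Proof.* We use simultaneous induction on height. Part 2 for a node uses part 1 for its children, and part 1 for a node uses part 2 for the same node. Condition (I3) will hold throughout, because reaches do not exceed ranges and the pieces have no free semaphores.

*Part 1.* If $v$ is inline, part 2 gives a piece of $v$. Its free cells are owned by proper ancestors of $v$, so it is an instance of $v$. We use it to fill a glue consisting of a single hole. The node $v$ cannot be plain, since $\hat d(v)\ge1$.

Let $v$ be locking, and take an automaton for $K$ without zero tests. Let $p$ own a fresh semaphore $s$ and a fresh variable $z_q$ for each state $q$. Initially $z_q$ is $1$ for the initial state and $0$ otherwise. For a transition $t$ from $q$ to $q'$ that reads $a$, possibly $\epsilon$, put

$$S_t=\mathbf{grab}(s);\ \lceil\mathsf{rd}_{z_q}(1)\rceil;\ z_q:=0;\ \lceil a\rceil;\ z_{q'}:=1;\ \mathbf{release}(s).$$

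Let $N$ be the choice $\oplus$ among

- all $S_t$ where $t$ changes no counter, and
- all $S_t;S_{t'}$ where $t$ increments a counter and $t'$ decrements the same counter.

The command $N$ has no loops or calls, so it is an instance of $v$. Put

$$P=\mathbf{new}\ s,\vec z\ \mathbf{in}\ \Big(f\,N;\ \bigoplus_{q\text{ final}}\lceil\mathsf{rd}_{z_q}(1)\rceil\Big).$$

In a consistent word, critical sections do not overlap, and they spell a path from the initial state to a final state. Such a path can be distributed among copies of $N$ exactly when, for each counter, its decrements can be matched bijectively with earlier increments. This holds exactly when the counters stay non-negative and end at zero. Hence $T(P)=K$.

*Part 2, $u$ looping.* If $\ell(u)=0$, take $P=\lceil K\rceil$. Otherwise some child exports a positive rank. Write $K$ as in (1) with $\ell=2$, and let $u$ own the variables $m_g$. Part 1 gives a piece $P'$ with language $\mathrm{serve}(Z_1)$. Put

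$$P=\mathbf{new}\ \vec m\ \mathbf{in}\ \Big(\lceil\mathrm{ask}(R)\rceil\ \parallel\ \mathbf{while}\ c\ \mathbf{do}\ \big(P';\lceil\mathrm{serve}(\mathsf{zero})\rceil\big)\Big).$$

Only the right operand of the parallel composition contains a hole, so (I2) holds. That operand has language $\mathrm{serve}(Z_2)$, and (2) gives $T(P)=K$.

*Part 2, $u$ loop-free.* Choose a child $v$ with $\hat d(v)=d(u)+1$. If $\hat\ell(v)=\ell(u)$, part 1 applies directly.

Otherwise $\ell(u)\ge1$, and a different child $v'$ exports rank $\ell(u)$. Write $K$ as in (1) with $\ell=\ell(u)$, and let $u$ own the $m_g$. Part 1 for $v$ gives a piece $P'$ whose language is the regular language $\mathrm{ask}(R)$. Part 1 for $v'$ gives a piece $P''$ with language $\mathrm{serve}(Z_{\ell(u)})$. By (2), we can take $P=\mathbf{new}\ \vec m\ \mathbf{in}\ (P'\parallel P'')$. ∎

**Lemma 8.** *Let the command $P$ be an instance of some node, with no free cells. One can construct a command $M$ that fits the architecture and satisfies $T(M)=T(P)$.*

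*Proof.* We move up the tree one node at a time. If the current node is inline, $P$ is already an instance of its parent. Otherwise, use

$$\mathbf{newvar}\ e:=0\ \mathbf{in}\ \big(f\,(P;e:=1);\ \lceil\mathsf{rd}_e(1)\rceil\big).$$

This is an instance of the parent, because ranges are positive. The final read forces at least one copy of $P$ to run. So the language is $\{\epsilon\}$ if $T(P)=\{\epsilon\}$, and is empty otherwise. ∎

*Proof of Theorem 2(2).* We reduce from halting of two-counter machines with both counters finally zero [15]. Let $O'$ be a disjoint copy of $O$, with corresponding $Z_1'$, $Z_2'$, $\mathrm{ask}'$, $\mathrm{serve}'$ and $\vec m'$. A machine yields a regular language $R\subseteq(O\cup O')^*$ such that it halts exactly when

$$\text{some }\alpha\in R\text{ satisfies }\pi_O(\alpha)\in Z_2\text{ and }\pi_{O'}(\alpha)\in Z_2'.\tag{3}$$

By Lemmas 1 and 8, it suffices to construct an instance of some node that has no free cells and has a non-empty language exactly when (3) holds.

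*Suppose (T1) fails at $u$.* The language $K=\{\pi_{O'}(\alpha)\mid\alpha\in R,\ \pi_O(\alpha)\in Z_2\}$ is in $\mathcal D_2$. Let $u$ own $\vec m'$. Apply Lemma 7(1) to the two children that export rank 2. This gives pieces $P'$ and $P''$ with languages $\mathrm{ask}'(K)$ and $\mathrm{serve}'(Z_2')$. By Lemma 6, the instance $\mathbf{new}\ \vec m'\ \mathbf{in}\ (P'\parallel P'')$ of $u$ has a non-empty language exactly when $K$ meets $Z_2'$. This is (3).

*Suppose (T2) fails at $u$,* and let $p$ be its parent. Then $u$ is locking, $\ell(u)\ge1$ and $d(u)\ge1$. Let $p$ own variables $\vec m,\vec m',e$ and semaphores $s_0,s_1,s_2$. Let $u$ own variables $y_0,y_1,y_2$. Put

$$K_0=\mathrm{ask}(\mathrm{ask}'(R))\,\mathsf{wr}_e(1),\qquad K_1=\mathrm{serve}(Z_1\,\mathsf{zero}),\qquad K_2=\mathrm{serve}'(Z_1'\,\mathsf{zero}').$$

The language $\bigcup_{j=0}^2\mathsf{rd}_{y_j}(1)\,K_j$ is in $\mathcal D_1$. By Lemma 7(2), it is the language of a piece $P$ of $u$. Define

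$$
\begin{aligned}
N={}&\mathbf{new}\ y_0,y_1,y_2\ \mathbf{in}\ \Big(\ \bigoplus_{j=0}^2\big(\mathbf{grab}(s_j);\,y_j:=1\big);\ P;\\
&\quad(\mathbf{if}\ !y_1\ \mathbf{then}\ \mathbf{release}(s_1)\ \mathbf{else}\ \mathbf{skip});\ (\mathbf{if}\ !y_2\ \mathbf{then}\ \mathbf{release}(s_2)\ \mathbf{else}\ \mathbf{skip})\Big).
\end{aligned}
$$

Since $u$ is locking, $N$ is an instance of $u$. Its language is

$$T(N)=\mathsf{grb}_{s_0}K_0\ \cup\ \mathsf{grb}_{s_1}K_1\,\mathsf{rls}_{s_1}\ \cup\ \mathsf{grb}_{s_2}K_2\,\mathsf{rls}_{s_2}.$$

Consider the following instance of $p$:

$$\mathbf{new}\ s_0,s_1,s_2,\vec m,\vec m',e\ \mathbf{in}\ \big(f\,N;\ \lceil\mathsf{rd}_e(1)\rceil\big).$$

In a consistent word, at most one copy of $N$ takes the first branch, because $s_0$ is never released. At least one does, because $e$ must be set. The copies that take the second branch run one after another, so together they produce an arbitrary word of $K_1^*=\mathrm{serve}(Z_2)$. Likewise, those that take the third branch produce an arbitrary word of $\mathrm{serve}'(Z_2')$. The semaphores impose no order between the three groups. Applying Lemma 6 to $\vec m$ and then to $\vec m'$, we find that the language is non-empty exactly when (3) holds. ∎

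## 8 Local FICA and leafy automata

**Corollary 1.** *The terms that fit a tame architecture form a proper superset of $\mathrm{LFICA}\cup\mathrm{rsFICA}$. Emptiness for LFICA is Ackermann-complete.*

*Proof.* For an LFICA term, take a root and one node for each argument of a call, nested as in the term. Make all nodes loop-free, and make all non-root nodes locking with range 1. Every child exports $(1,1)$, so every node has reach and rank $0$. The architecture is tame and has no plain nodes, so Theorem 3(3) applies. For hardness, take a root with a single locking child in Lemma 7(1). The resulting commands are in LFICA.

For an rsFICA term, take one node for each ground subterm, with range equal to its depth. The nodes of **while** subterms are looping and the others are loop-free. The nodes of arguments of calls are plain and the others are inline. With no locking nodes, all ranks are $0$, so the architecture is tame.

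Example 1 shows that the inclusion is proper. ∎

We turn to leafy automata [2]. A configuration of a level-$k$ leafy automaton is a tree with levels $0,\dots,k$ whose nodes carry states. A transition adds or removes a leaf, while reading and updating the states on the branch to that leaf. An accepting run creates a root and eventually removes it.

A *profile* specifies two things.

- For each level $i$, a range $r_i$, with $r_0=0$ and $1\le r_i\le r_{i-1}+1$ for $i\ge1$. Transitions at level $i$ read and update only levels $i-r_i,\dots,i$.
- For each level $i<k$, a discipline that runs must respect. The level is *$b$-bounded* if each of its nodes creates at most $b$ children in total. It is *serial* if each node has at most one child at a time. It is *free* if there is no constraint.

A profile determines an architecture whose nodes at depth $i$ have range $r_i$.

- At a $b$-bounded level, a node is loop-free and has $b$ inline children.
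- At a serial level, it is looping and has one inline child.
- At a free level, it is loop-free and has one locking child.

Nodes at depth $k$ are loop-free leaves. The profile is *tame* if this architecture is.

**Corollary 2.** *Emptiness for leafy automata with a given tame profile is decidable, and is in $\mathbf F_\omega$ even when the profile is part of the input. This includes all local leafy automata.*

*Proof.* We encode automata as terms, following the idea of [2, Section 8] but with one semaphore per node. For $i=k,\dots,0$, define

$$M_i=\mathbf{new}\ s_i,\vec x_i\ \mathbf{in}\ (\mathit{Add}_i;\ \mathit{Children}_i;\ \mathit{Remove}_i).$$

The variables $\vec x_i$ hold the state of the node. The command $\mathit{Add}_i$ is a *transaction*. It grabs $s_{i-r_i},\dots,s_i$, chooses a transition that adds a leaf at level $i$, checks and updates $\vec x_{i-r_i},\dots,\vec x_i$ accordingly, and releases the semaphores. It diverges if a check fails. The transaction $\mathit{Remove}_i$ does the same for removals.

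Let $\mathit{Children}_k=\mathbf{skip}$. For $i<k$, let $\mathit{Children}_i$ be

- $b$ parallel copies of $\mathbf{skip}\oplus M_{i+1}$, at a $b$-bounded level;
- $\mathbf{while}\ c\ \mathbf{do}\ M_{i+1}$, at a serial level;
- $f\,M_{i+1}$, at a free level.

Since $i-r_i$ is non-decreasing in $i$, the term $M_0$ fits the architecture of the profile.

An accepting run gives a consistent interleaving for $M_0$, by performing its transactions one at a time. Conversely, given a consistent interleaving, order the transactions by the moment at which they have acquired all their semaphores. Two transactions that access the state of the same node both hold that node's semaphore during all their accesses. So they access the state in this order. The order also agrees with sequential composition. Hence each node is added before its descendants and removed after them, and the disciplines are respected. We obtain an accepting run. Theorem 3(3) now applies.

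In a local leafy automaton, even levels are bounded and odd levels are free. The ranges are $\min(i,2)$ at even levels $i$ and $\min(i,3)$ at odd levels. Non-root nodes at even depth export $(2,1)$. Nodes at odd depth therefore export $(1,1)$, or $(0,0)$ if they are leaves. So all nodes at even depth have reach and rank $0$, no node has rank 2, and the profile is tame. ∎

Corollary 2 covers more than local automata. For example, make levels $0,\dots,k-2$ serial, make level $k-1$ free, and put $r_i=i$. This profile is tame, although no level is bounded and every transition can access its entire branch.

## 9 Conclusion and further work

We have determined exactly which architectures give FICA a decidable emptiness problem. There are only two obstructions: two parallel, communicating sources of repeated zero tests, and a counter that is exposed by a thread of a locking call. Excluding them leaves a fragment that properly contains both LFICA and rsFICA.

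The classification concerns emptiness, and says nothing about equivalence of two arbitrary terms. It is also relative to what an architecture records. Finer descriptions, such as non-contiguous sets of visible declarations, may reveal further decidable cases.

One complexity question remains open. When a locking node lies below a plain one, the termination of Step 2 in Lemma 5 rests on Higman's lemma, and we do not know whether emptiness remains in $\mathbf F_\omega$.

## References

1. W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
2. A. Dixon, R. Lazić, A. S. Murawski, I. Walukiewicz. Leafy automata for higher-order concurrency. FoSSaCS 2021, LNCS 12650. Full version: arXiv:2101.08720.
3. A. Dixon, R. Lazić, A. S. Murawski, I. Walukiewicz. Verifying higher-order concurrency with data automata. LICS 2021.
4. A. Dixon, A. S. Murawski. Saturating automata for game semantics. MFPS 2023. arXiv:2307.12302.
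5. J. Esparza, P. Ganty, R. Majumdar. Parameterized verification of asynchronous shared-memory systems. J. ACM 63, 2016.
6. D. R. Ghica, G. McCusker. Reasoning about Idealized Algol using regular languages. ICALP 2000.
7. D. R. Ghica, A. S. Murawski. Angelic semantics of fine-grained concurrency. Ann. Pure Appl. Logic 151, 2008.
8. D. R. Ghica, A. S. Murawski, C.-H. L. Ong. Syntactic control of concurrency. Theor. Comput. Sci. 350, 2006.
9. R. Guttenberg, W. Czerwiński, S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. LICS 2025. arXiv:2502.07660.
10. M. Hague. Parameterised pushdown systems with non-atomic writes. FSTTCS 2011.
11. G. Higman. Ordering by divisibility in abstract algebras. Proc. London Math. Soc., 1952.
12. S. La Torre, A. Muscholl, I. Walukiewicz. Safety of parametrized asynchronous shared-memory systems is almost always decidable. CONCUR 2015.
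13. J. van Leeuwen. Effective constructions in well-partially-ordered free monoids. Discrete Math. 21, 1978.
14. J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
15. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
16. A. Muscholl, H. Seidl, I. Walukiewicz. Reachability for dynamic parametric processes. VMCAI 2017. arXiv:1609.05385.
17. K. Reinhardt. Reachability in Petri nets with inhibitor arcs. Electron. Notes Theor. Comput. Sci. 223, 2008.
18. S. Schmitz. Complexity hierarchies beyond Elementary. ACM Trans. Comput. Theory 8, 2016.
19. G. Zetzsche. The emptiness problem for valence automata over graph monoids. Inf. Comput. 277, 2021.

## A Additional material for Section 4

### Proof of Theorem 3

First, Lemma 5 takes elementary time when $L$ is regular. If an automaton for $L^\flat$ has $n$ states, removing cycles shows that every witness dominates one with $|p|,|s|<n$. So $F$ can be taken to be the set of all such short witnesses.

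*Part 1.* Without locking nodes, all ranks are $0$. We can then run the proof of Proposition 1 on finite automata, without splitting. Each construct of a glue produces an automaton whose number of states is at most a constant times the product of those of its operands. So one glue causes an elementary increase in size, and so does one call. The number of layers is bounded by the height of the fixed architecture. The total cost is therefore elementary.

*Part 2.* Take an automaton without zero tests, and erase its input letters. Lemma 7(1), applied to a locking node with $V=\emptyset$, turns it into an instance of the parent node that has no free cells. Lemma 8 turns this into a term that fits $\mathbb A$. Both steps take polynomial time, and they preserve emptiness. Hardness follows from Theorem 4.

*Part 3.* All ranks in the subtree of a plain node are now $0$, so Lemma 5 is applied only to regular languages. The algorithm performs polynomially many operations on languages. Each takes elementary time in the size of its operands, apart from the emptiness tests in Lemma 3(3). Each such test returns one bit and does not enlarge the representation.

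Hence the sizes of all automata, and the number of emptiness tests, are bounded by a primitive recursive function of the input. Each test is in $\mathbf F_\omega$ by Theorem 4, and so the whole computation is too. ∎

## B Additional material for Section 5

### Proof of Lemma 2

1. For union, let the two automata share their counters. For concatenation in $\mathcal C_0$ and $\mathcal C_1$, give them disjoint counters: those of the first automaton remain untouched until the acceptance check. For concatenation in $\mathcal C_2$, share the counters and test them all between the two runs. For a rational transduction, take the product with a finite transducer.
2. Test all counters between consecutive iterations.
3. Take the asynchronous product with disjoint counters. At most one automaton has zero tests. Listing its counters first keeps the tests nested.
4. Use one counter for each state of an automaton for $L$. Starting a word increments the counter of the initial state. A transition moves one unit from its source to its target while reading its letter. Finishing a word decrements the counter of a final state. ∎

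### Proof of Lemma 3

It suffices to consider single products, since all the operations distribute over finite unions.

*Part 1.* For the first claim, use no markers and put $K_x=\{\epsilon\}$. For the second, a product is obtained from $K_0$ by an inverse projection, intersections with regular languages, and erasure of markers. Lemma 2(1) applies.

*Part 2.* To move $x$ into $X$, replace $K_0$ and $K_x$ with the set of words over $\Sigma_X\cup\Sigma_x\cup\{\#\}$ whose two projections lie in $K_0$ and $K_x$. This set is in $\mathcal C_\ell$ by Lemma 2(1). To remove an unused cell $x$ from $X$, discard the words of $K_0$ that contain a letter of $x$, and add the factor $K_x=\{\#^k\}$, where $k$ is the number of markers.

*Part 3.* The monomial $\Gamma_0^*b_1\cdots b_k\Gamma_k^*$ is the product of $K_0=\{\#^{2k}\}$ and the factors

$$K_x=(\Gamma_0\cap\Sigma_x)^*\ \#\ \pi_{\Sigma_x}(b_1)\ \#\ (\Gamma_1\cap\Sigma_x)^*\cdots\#\ \pi_{\Sigma_x}(b_k)\ \#\ (\Gamma_k\cap\Sigma_x)^*.$$

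If $X=\emptyset$, then $K_0$ is either empty or a singleton consisting of markers. Theorem 4 decides which.

*Part 4.* Closure under union holds by definition. The concatenation of two products is the product of the languages $K_j\#K_j'$, where $j$ ranges over the indices of the factors.

For hiding a cell $x\in X$, apply $\mathrm{hide}_{x:=i}$ to $K_0$ alone, treating markers as ordinary letters. Consistency depends only on the letters of $x$, which gives one inclusion. For the other, take a marked word of the new product. Its projection comes from a consistent word of $K_0$. Reinsert the letters of $x$ at positions compatible with that word. The other projections do not change.

*Part 5.* Let the two products have factors $K_j$ and $K_j'$, with $k$ and $k'$ markers. Rename the marker of the second product to $\#'$. For each $\tau\in\#^k\amalg\#'^{k'}$, let $K_j^\tau$ consist of the words of $K_j\amalg K_j'$ whose markers spell $\tau$, with $\#'$ then renamed back to $\#$. By Lemma 2, $K_0^\tau\in\mathcal C_{\max(\ell,\ell')}$, and the other factors are regular.

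We claim that the shuffle of the two products is the union, over $\tau$, of the products of the $K_j^\tau$. Given a shuffle of two words, restore their markers. The order in which the markers appear is a suitable $\tau$.

Conversely, take a marked word all of whose projections lie in the $K_j^\tau$, and name its markers according to $\tau$. For each $j$, colour the letters of the $j$th projection according to a decomposition into words of $K_j$ and $K_j'$. The alphabets of the factors share only the markers, which are coloured by their names. So these colourings combine into a colouring of the whole word. After the markers are erased, the two colour classes are words of the two original products. ∎
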